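# Surfaces without Triple Points in Hyperbolic 3-Manifolds of Bounded Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol asked whether every closed hyperbolic 3-manifold contains a closed $\pi_1$-injective surface whose only self-intersections are double curves. He predicted that this holds for all but finitely many manifolds below any given volume. We prove this prediction, with the genus and the number of double curves bounded in terms of the volume. We also obtain such surfaces in all highly branched covers of a hyperbolic link. The main ingredient is a geometrically finite essential surface that meets every cusp of a given manifold and avoids a prescribed slope on each.

## 1 Introduction

Kahn and Markovic [KM] showed that every closed hyperbolic 3-manifold contains a closed immersed $\pi_1$-injective surface. An immersed surface in general position has double curves and triple points. In a non-Haken manifold the double curves cannot be avoided, and Agol [DHM, Problem 3.3] asked whether the triple points can. We show that they can, with finitely many possible exceptions below each volume. Our results are stated in Section 1.1. We recall earlier constructions in Section 1.2 and explain what we add to them in Section 1.3.

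### 1.1 Results

An immersion of a closed surface has **only double curves** if no point has more than two preimages and all self-intersections are transverse.

#### 1.1.1 Manifolds of bounded volume

Together with his question, Agol suggested that the answer should be positive for all but finitely many manifolds of bounded volume. We confirm this.

**Theorem 1.1.** *For every $V>0$, there is a number $C(V)$ with the following property. All but finitely many closed orientable hyperbolic 3-manifolds of volume at most $V$ contain a closed, connected, orientable, $\pi_1$-injective immersed surface of genus at least two with only double curves. Its genus and its number of double curves are at most $C(V)$.*

A closed non-orientable 3-manifold has positive first Betti number. If it is hyperbolic, it therefore contains an embedded $\pi_1$-injective surface. Thus only the orientable case needs an argument.

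Double curves are necessary in Theorem 1.1, since infinitely many Dehn fillings of the figure-eight knot are hyperbolic and non-Haken [Th, Chapter 4].

**Remark 1.2.** We do not answer Agol's question for every manifold: the finitely many exceptions below each volume remain undecided. Nor do we address his companion question on the 1-line property [DHM, Problem 3.4].

#### 1.1.2 Dehn fillings with any number of cusps

We deduce Theorem 1.1 from the following statement. Slope lengths are measured on a fixed choice of disjoint embedded cusp neighborhoods.

**Theorem 1.3.** *Let $X$ be an orientable finite-volume hyperbolic 3-manifold with $k\geq 1$ cusps. There are a number $L$ and finitely many closed, connected, orientable immersed surfaces in $X$, each of genus at least two and with only double curves, with the following property. If the slopes $s_1,\dots,s_k$ all have length at least $L$, then one of these surfaces is $\pi_1$-injective in the Dehn filling $X(s_1,\dots,s_k)$.*

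#### 1.1.3 Branched covers

The constant that controls our construction does not change in finite covers. This gives families of unbounded volume as well.

**Theorem 1.4.** *Let $K$ be a link with hyperbolic complement in a closed orientable 3-manifold. There is a number $d$ such that every connected finite cover branched over $K$, with branching index at least $d$ along every component of the preimage of $K$, contains a closed $\pi_1$-injective immersed surface of genus at least two with only double curves.*

### 1.2 Previous constructions

Freedman and Freedman [FF] built closed surfaces from two copies of a surface with boundary by adding tubes along the boundary tori. Cooper, Long, and Reid [CLR] used tubing to find closed essential surfaces in cusped manifolds. Cooper and Long [CL] and, independently, Li [Li] showed that sufficiently long tubes give surfaces that survive Dehn filling, provided the filling slope is far from the boundary slope. A manifold with one cusp has two suitable surfaces with different boundary slopes [CS2]. Only finitely many slopes are close to both, so their work gives the case $k=1$ of Theorem 1.3. Agol proposed extending these two papers.

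Manifolds of bounded volume arise by filling any number of cusps. For $k\geq 2$, there are two difficulties:

- Two surfaces need not suffice. The slope $s_1$ can stay close to a boundary slope of the first surface while $s_2$ stays close to a boundary slope of the second.
- A surface that misses a cusp can contain a curve homotopic into that cusp. It may then compress under infinitely many fillings of that cusp; see Wu [Wu].

Masters and Zhang [MZ] and Baker and Cooper [BC] construct closed quasi-Fuchsian surfaces for any number of cusps, and these survive all long fillings. Like the surfaces of [KM], they come with no control on triple points.

### 1.3 The new construction

Given one slope on each cusp, we find a single embedded essential surface, possibly disconnected, with these properties:

- It meets every cusp.
- It avoids the given slope on every cusp simultaneously.
- All its components are geometrically finite.

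It comes from Culler–Shalen theory [CS1], applied to a curve of characters on which the traces of the given slopes differ by constants. Tillmann [Ti] gives a general account of the slopes detected by character varieties when there are several cusps.

We then tube this surface as in [FF, CL, Li]. Injectivity follows from a count in a planar graph, for which we follow the approach of Li [Li]. Because the surface meets every cusp, every filling disk gives a vertex of high valence, and accidental parabolics need no special treatment. Finally, compactness of the space of directions of $(s_1,\dots,s_k)$ reduces us to finitely many surfaces.

### 1.4 Overview

Section 2 fixes conventions and defines the width of an essential surface. Section 3 constructs the surfaces that avoid prescribed slopes. We tube them in Section 4 and prove the injectivity criterion in Section 5. Section 6 derives the three theorems.

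## 2 Essential surfaces

### 2.1 Conventions

Throughout, $X$ is the compact manifold obtained from a connected orientable finite-volume hyperbolic 3-manifold by removing open cusp neighborhoods with disjoint embedded closures. Its boundary consists of flat tori $T_1,\dots,T_k$ with $k\geq1$. We write $\Gamma=\pi_1(X)$. The universal cover $\widetilde X$ is $\mathbb H^3$ with open horoballs removed. By a **horosphere**, we always mean a component of $\partial\widetilde X$.

A **slope** on $T_i$ is a primitive class in $H_1(T_i)$ up to sign. We choose a sign and regard it as an element of $\Gamma$ when convenient. The geometric intersection number of two slopes is denoted by $\Delta$. For $s=(s_1,\dots,s_k)$, we write $X(s)$ for the Dehn filling.

A compact, two-sided, properly embedded surface $S\subset X$ is **essential** if each component is $\pi_1$-injective, is not a sphere, and is not boundary parallel. Since $X$ is hyperbolic, each component has negative Euler characteristic. We assume from now on that $S$ has no closed components and meets every $T_i$. Then $S\cap T_i$ consists of $n_i\geq 1$ parallel curves of some slope $\sigma_i$. We isotope them to be Euclidean geodesics.

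### 2.2 Sheets

A **sheet** is a component of the preimage of $S$ in $\widetilde X$. It is the universal cover of a component of $S$.

**Lemma 2.1.** *A sheet meets a horosphere in at most one line.*

*Proof.* Suppose a sheet covering the component $F$ meets a horosphere over $T_i$ in two lines. The translation representing $\sigma_i$ preserves both lines, and hence the sheet. So a non-trivial deck transformation of the universal cover of $F$ preserves two boundary lines. This is impossible, because $F$ carries a hyperbolic metric with geodesic boundary. $\square$

A path in $X$ with endpoints on $\partial X$ is **essential** if it is not homotopic into $\partial X$ relative to its endpoints. Equivalently, its lifts join different horospheres. By Lemma 2.1, a path in $S$ with endpoints on $\partial S$ is essential unless it is homotopic within $S$ into $\partial S$, relative to its endpoints.

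### 2.3 Width

**Definition 2.2.** The **width** $w(S)$ is the supremum, over all pairs of distinct horospheres, of the number of sheets that meet both.

A subgroup $H\leq\Gamma$ is a **virtual fiber** if some finite-index subgroup $N\leq H$ is normal in a finite-index subgroup $\Gamma_0\leq\Gamma$ with $\Gamma_0/N\cong\mathbb Z$. We use two standard facts.

- A finitely generated subgroup of $\Gamma$ is geometrically finite or a virtual fiber. This follows from tameness and the covering theorem; see [AFW, Section 4.1].
- Suppose $H$ is geometrically finite with limit set $\Lambda(H)$, and $p$ is a parabolic fixed point of $H$. Then the stabilizer of $p$ in $H$ acts cocompactly on $\Lambda(H)\setminus\{p\}$; see [Bo].

**Lemma 2.3.** *If no component of $S$ has a virtual fiber as its fundamental group, then $w(S)<\infty$.*

*Proof.* Let $\Pi\neq\Pi'$ be horospheres. Use the upper half-space model with $\Pi$ at height one, and identify $\Pi$ with $\mathbb C$ by vertical projection. Let $p\in\mathbb C$ be the center of $\Pi'$.

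Consider a sheet meeting $\Pi$ in a line $\ell$. Its stabilizer $H$ is free and geometrically finite. The stabilizer of $\infty$ in $H$ is therefore an infinite cyclic group of translations parallel to $\ell$. Hence $\Lambda(H)\setminus\{\infty\}$ lies within some Euclidean distance $D$ of $\ell$. There are finitely many $\Gamma$-orbits of pairs $(\Pi,\ell)$, so one value of $D$ works for all of them.

If the sheet also meets $\Pi'$, then $H$ contains a parabolic element fixing $p$. Thus $p\in\Lambda(H)$, and $\ell$ passes within distance $D$ of $p$. The lines on $\Pi$ are parallel, and their spacing has a positive lower bound independent of $\Pi$. So the number of them within distance $D$ of $p$ is uniformly bounded. $\square$

## 3 Avoiding prescribed slopes

### 3.1 Characters and trees

Let $\mathcal X$ be the $\mathrm{SL}_2(\mathbb C)$-character variety of $\Gamma$. For $\gamma\in\Gamma$, let $t_\gamma\colon\mathcal X\to\mathbb C$ be its trace function. We need the following two theorems.

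**Theorem 3.1** (Thurston [Th, Section 5.8]; see also [NZ]). *Let $\xi_i$ be a slope on $T_i$ for each $i$. There is a holomorphic family of representations $\rho_u\colon\Gamma\to\mathrm{SL}_2(\mathbb C)$, defined for $u$ near $0\in\mathbb C^k$, such that $\rho_0$ lifts the holonomy and $\operatorname{tr}\rho_u(\xi_i)=\pm2\cosh(u_i/2)$.*

**Theorem 3.2** (Culler–Shalen [CS1, Section 2]). *Let $x$ be an ideal point of an irreducible curve $\mathcal C\subset\mathcal X$. There are a finite extension $\mathbb F$ of the function field of $\mathcal C$, a discrete valuation on $\mathbb F$, and a representation $\rho\colon\Gamma\to\mathrm{SL}_2(\mathbb F)$ with $\operatorname{tr}\rho(\gamma)=t_\gamma|_{\mathcal C}$, such that the following hold.*

1. *An element $\gamma$ fixes a vertex of the Bruhat–Tits tree of $\mathbb F$ if and only if $t_\gamma$ has no pole at $x$.*
2. *There is a non-empty essential surface in $X$, possibly with closed components, such that the fundamental group of each complementary component fixes a vertex.*

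Recall that an element of $\mathrm{SL}_2(\mathbb F)$ fixing no vertex translates along an axis. The ends of the tree form the projective line over the completion of $\mathbb F$.

### 3.2 The surface

**Proposition 3.3.** *Let $\xi_i$ be a slope on $T_i$ for each $i$. There is an essential surface $S$ of finite width, without closed components, that meets every $T_i$ in curves of a slope $\sigma_i\neq\xi_i$.*

*Proof.* The second derived subgroup $\Gamma''$ is a non-trivial normal subgroup of a lattice. So it contains a loxodromic element $\eta$. Let $U\subset\mathcal X$ be the Zariski open set where $t_\eta\neq2$, and consider
$$t=(t_{\xi_1},\dots,t_{\xi_k})\colon U\to\mathbb C^k .$$
The image of $t$ is constructible, and it has non-empty interior by Theorem 3.1. Hence it contains a non-empty Zariski open set. Pick a point $a$ in that set. All but finitely many points of the line $a+\mathbb C\,(1,\dots,1)$ lie in the image of $t$. So the preimage of this line contains an irreducible curve on which $t$ is non-constant. Let $\mathcal C$ be the closure of that curve in $\mathcal X$.

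On $\mathcal C$, the function $t_{\xi_1}$ is non-constant, so it has a pole at some ideal point $x$. Each difference $t_{\xi_i}-t_{\xi_1}$ is constant. Thus every $t_{\xi_i}$ has a pole at $x$.

Apply Theorem 3.2 to $x$, and let $S$ be the resulting surface. No $\xi_i$ fixes a vertex, so no $\xi_i$ is represented by a curve disjoint from $S$. Therefore $S$ meets $T_i$, and it does so in a slope other than $\xi_i$. Discard the closed components of $S$.

By Lemma 2.3, it remains to exclude virtual fibers. Suppose that the group of a component is a virtual fiber, with $N\trianglelefteq\Gamma_0$ as in Section 2.3. The component can be pushed off $S$, so $N$ fixes a vertex. Since $N$ is normal in $\Gamma_0$, its fixed set is a non-empty $\Gamma_0$-invariant subtree. A positive power of $\xi_1$ lies in $\Gamma_0$, so this subtree contains the axis of $\xi_1$. Thus $\rho(N)$ fixes a point of the projective line and is solvable. It follows that $\rho(\Gamma)$ is virtually solvable. It is also infinite.

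The identity component of the Zariski closure of $\rho(\Gamma)$ is therefore non-trivial and solvable. Over an algebraic closure of $\mathbb F$, it has one or two fixed points on the projective line, and $\rho(\Gamma)$ preserves this set. The stabilizer in $\mathrm{SL}_2$ of a point or a pair of points is metabelian. Hence $\rho(\eta)=1$, and $t_\eta=2$ on $\mathcal C$. This contradicts $\mathcal C\cap U\neq\emptyset$. $\square$

## 4 Tubing

Let $S$ be an essential surface as in Section 2.1, and let $J$ be a positive integer. Choose coordinates
$$T_i=S^1\times(\mathbb R/n_i\mathbb Z)\qquad\text{with}\qquad S\cap T_i=S^1\times(\mathbb Z/n_i\mathbb Z).$$
Let $S'$ be the frontier of a product neighborhood of $S$. It consists of two parallel copies of $S$. We arrange that its boundary curves on $T_i$ have second coordinates $a\pm\frac14$ for $a\in\mathbb Z/n_i\mathbb Z$.

Attach a collar $T_i\times[0,1]$ to the outside of each $T_i$. This does not change $X$ up to diffeomorphism. For each $a=0,\dots,n_i-1$, take a properly embedded arc in $\mathbb R\times[0,1)$ from $(a+\frac14,0)$ to $(a+J+\frac34,0)$. Choose these arcs so that their projections to $(\mathbb R/n_i\mathbb Z)\times[0,1)$ are in general position. The product of a projected arc with $S^1$ is an immersed annulus, which we call a **tube**. Every boundary curve of $S'$ is the end of exactly one tube.

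**Definition 4.1.** The **tubed surface** $\Sigma(S,J)$ is the closed immersed surface formed by $S'$ and all the tubes, with corners smoothed.

The surface $S'$ is embedded, and the projected arcs have only transverse double points. So $\Sigma(S,J)$ has only double curves.

Co-orient $S'$ away from $S$, and co-orient each arc towards the disk it cuts off from the strip. These choices agree at both ends of each tube, so $\Sigma(S,J)$ is orientable. Each component has negative Euler characteristic and hence genus at least two.

## 5 Injectivity

In this section, we fix an essential surface $S$ of finite width $w$ and an integer $J>6w$. We also fix a filling $X(s)$ in which every core curve has infinite order. This assumption means that the kernel of $\pi_1(T_i)\to\pi_1(X(s))$ is generated by $s_i$. Set
$$m_i=n_i\,\Delta(s_i,\sigma_i).$$

### 5.1 Polygons

Let $\tau$ be a path in $T_i$ with endpoints off $S$. Let $c(\tau)$ be the signed number of times its second coordinate crosses an integer. A loop representing $s_i$ has $c=\pm m_i$. We call $\tau$ **wide** if
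$$|c(\tau)+jm_i|\geq J\qquad\text{for all }j\in\mathbb Z .$$
Inserting a loop that represents a multiple of $s_i$ does not affect this property.

**Definition 5.1.** A **polygon** is a loop $\alpha_1\tau_1\cdots\alpha_r\tau_r$ in $X$ with $r\geq1$. Its **sides** $\alpha_j$ are essential paths disjoint from $S$. Its **corners** $\tau_j$ are paths in $\partial X$, possibly constant. A polygon is **admissible** if at most one corner is not wide.

**Lemma 5.2.** *An admissible polygon is not null-homotopic in $X(s)$.*

*Proof.* Call a map $f\colon P\to X$ from a compact connected planar surface a **diagram** if the following hold:

- One boundary circle, called outer, is mapped to an admissible polygon.
- Every other boundary circle, called inner, is mapped to a loop in some $T_i$ representing a multiple of $s_i$.

A null-homotopy transverse to the core curves gives a diagram. So it suffices to show that no diagram exists.

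We refer to the corners and inner circles as **vertices**. Suppose there is a diagram, and choose one with the least number $v$ of vertices. No inner circle represents zero, since such a circle could be capped off.

Homotope $f$, keeping the sides disjoint from $S$, so that only the vertices map to $\partial X$ and each vertex crosses $\partial S$ always in the same direction. Make $f$ transverse to $S$. We call the arc components of $f^{-1}(S)$ **edges** and ignore the closed components. The endpoints of edges lie on vertices.

If some $m_i$ is less than $J$, the count below would not apply. We therefore impose, for this lemma and the rest of the section, the hypothesis
$$m_i\geq 2J\qquad\text{for all }i. \tag{$*$}$$
Then every inner circle and every wide corner carries at least $J$ endpoints. So the number $E$ of edges satisfies
$$2E\geq J(v-1). \tag{1}$$

*Step 1: every edge maps to an essential path.* Suppose an edge $e$ does not. After a homotopy relative to $\partial P$, it maps into some $T_i$. Cut $P$ along $e$. There are three cases.

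(a) The edge joins an inner circle to a different vertex. The two vertices merge. The new vertex differs from the second one by the insertion of a multiple of $s_i$. So we get a diagram with $v-1$ vertices, a contradiction.

(b) The edge joins two different corners. We get two planar surfaces. The outer boundary of each is a polygon with fewer sides than before and with one new corner, which contains $e$. In at least one of them, all the other corners are wide. That surface is a diagram with fewer vertices, a contradiction.

(c) Both ends of $e$ lie on one vertex. Then $e$ and a subarc $b$ of that vertex cut off a planar surface $P_0$ containing no side. The loop $e\cup b$ maps to $T_i$ and is null-homotopic in $X(s)$, so it represents a multiple of $s_i$. If $P_0$ contains an inner circle, deleting $P_0$ leaves a diagram with fewer vertices. Hence $P_0$ is a disk, and the original map $f|_{P_0}$ lifts to $\widetilde X$. The lift of $b$ lies in a horosphere. Its endpoints lie on different lines, because all crossings along $b$ have the same direction. The lift of $e$ joins these lines within one sheet. This contradicts Lemma 2.1.

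*Step 2: parallel edges.* Collapse each vertex to a point, and cap off the outer circle with a disk. The vertices and edges now form a graph in the sphere. We call the face containing the cap the outer face. Any other face that is an open disk is a **monogon** or a **bigon** if it has one or two sides, respectively. By Step 1, there are no monogons.

Consider edges $e_1,\dots,e_l$ joined in succession by bigons. These bigons assemble into a rectangle, which we lift to $\widetilde X$. The two sides of the rectangle that run along vertices lift to horospheres $\Pi$ and $\Pi'$. These are distinct by Step 1. The lifted edges start on $l$ different lines of $\Pi$, again because all crossings along a vertex have the same direction. By Lemma 2.1, they lie in $l$ different sheets. Each of these sheets meets both $\Pi$ and $\Pi'$, so $l\leq w$. In particular, a chain of bigons cannot close up, since we could then follow it indefinitely.

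Keep one edge from each maximal chain. The resulting graph has $E'\geq E/w$ edges and has no monogons or bigons.

*Step 3: counting.* A face $Q$ of the new graph with $q$ sides satisfies $\chi(Q)\leq q/3$ unless it is the outer face. Indeed, either $Q$ is a disk and $q\geq3$, or $\chi(Q)\leq0$. The outer face has $\chi\leq1$. Therefore
$$2=v-E'+\sum_Q\chi(Q)\leq v-E'+\tfrac23E'+1 .$$
So $E'\leq3(v-1)$, and hence $E\leq3w(v-1)$. Together with (1) and $J>6w$, this forces $v=1$.

Thus $P$ is a disk bounded by one side and one corner. It homotopes the side into $\partial X$, which is impossible because sides are essential. $\square$

### 5.2 The criterion

We collect all the hypotheses of this section, including $(*)$, in one statement.

**Proposition 5.3.** *Let $S$ be an essential surface of finite width, without closed components, that meets every $T_i$. Let $J>6w(S)$ be an integer. Suppose that $n_i\Delta(s_i,\sigma_i)\geq2J$ for all $i$ and that every core curve has infinite order in $\pi_1(X(s))$. Then every component of $\Sigma(S,J)$ is $\pi_1$-injective in $X(s)$.*

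*Proof.* Let $\gamma$ be a non-contractible loop in the surface. Freely homotope it so that it runs through the tubes as few times as possible, say $r$ times.

Suppose $r\geq1$. Then $\gamma=\alpha_1\tau_1\cdots\alpha_r\tau_r$, where $\alpha_j$ lies in $S'$ and $\tau_j$ runs from one end of a tube to the other. No $\alpha_j$ is homotopic in $S'$ into $\partial S'$ relative to its endpoints, since we could then push it back through the tube and reduce $r$. By Section 2.2, each $\alpha_j$ is essential. Collapsing the collars turns each $\tau_j$ into a path in some $T_i$ with $c(\tau_j)=\pm J$. This path is wide by $(*)$. So $\gamma$ is homotopic to an admissible polygon, and Lemma 5.2 applies.

Suppose $r=0$. Then $\gamma$ lies in a component $F$ of $S'$, and we base it at a point of $\partial F$. If $\gamma$ is essential as a path, it is an admissible polygon with one side and a constant corner, and Lemma 5.2 applies again. Otherwise $\gamma$ is a non-zero power of a boundary curve of $F$, which has some slope $\sigma_i$. Since $\Delta(s_i,\sigma_i)\neq0$, it is homotopic to a non-zero power of a core curve. So it is non-trivial in $\pi_1(X(s))$. $\square$

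## 6 Proofs of the theorems

We use the $2\pi$-theorem of Gromov and Thurston [BH]: if all slopes $s_i$ are longer than $2\pi$, then $X(s)$ has a negatively curved metric in which the core curves are closed geodesics. In particular, the core curves have infinite order.

### 6.1 Dehn fillings

*Proof of Theorem 1.3.* Consider the compact space of directions
$$\Theta=\prod_{i=1}^k\mathbb P\big(H_1(T_i;\mathbb R)\big).$$
Let $\theta\in\Theta$. If $\theta_i$ is rational, let $\xi_i$ be the corresponding slope. Otherwise, let $\xi_i$ be any slope. Proposition 3.3 gives a surface $S_\theta$ whose slope $\sigma_i$ differs from $\theta_i$ for every $i$. Put $J_\theta=6w(S_\theta)+1$.

The ratio $\Delta(s_i,\sigma_i)/\operatorname{length}(s_i)$ extends to a continuous function of the direction of $s_i$, and this function vanishes only at $\sigma_i$. So there are an open neighborhood $U_\theta$ of $\theta$ and a number $\varepsilon_\theta>0$ such that
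$$\Delta(s_i,\sigma_i)\geq\varepsilon_\theta\operatorname{length}(s_i)\qquad\text{for all }i\text{ whenever }s\in U_\theta .$$

Cover $\Theta$ by finitely many of the $U_\theta$. For each of them, take one component of $\Sigma(S_\theta,J_\theta)$. Choose $L>2\pi$ with $\varepsilon_\theta L\geq2J_\theta$ for these finitely many $\theta$. Any $s$ lies in one of the chosen sets $U_\theta$. If all its slopes have length at least $L$, then Proposition 5.3 applies to $S_\theta$ and $J_\theta$. $\square$

### 6.2 Bounded volume

We use the Jørgensen–Thurston theorem [Th, Sections 5.11–5.12], [BP, Chapter E] in the following form. Every infinite sequence of distinct closed orientable hyperbolic 3-manifolds of bounded volume has a subsequence $X(s^1),X(s^2),\dots$ of fillings of a single cusped manifold $X$, such that $\operatorname{length}(s^j_i)\to\infty$ as $j\to\infty$ for every $i$.

*Proof of Theorem 1.1.* Suppose the theorem fails for $V$. Then for each integer $j$, infinitely many manifolds of volume at most $V$ contain no surface of the required kind with genus and number of double curves at most $j$. Choose such a manifold $M_j$ for each $j$, with all $M_j$ distinct.

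Along a subsequence, the $M_j$ are fillings of one manifold $X$ with all slope lengths tending to infinity. For large $j$ in this subsequence, one of the finitely many surfaces of Theorem 1.3 is $\pi_1$-injective in $M_j$. Their genera and numbers of double curves are bounded independently of $j$. This is a contradiction. $\square$

### 6.3 Branched covers

*Proof of Theorem 1.4.* Let $X$ be the exterior of $K$, with meridians $\mu_i$. Apply Proposition 3.3 with $\xi_i=\mu_i$ to obtain $S$, and put $J=6w(S)+1$. Choose $d\geq2J$ with $d\cdot\operatorname{length}(\mu_i)>2\pi$ for all $i$.

A branched cover as in the statement is a Dehn filling of a finite cover $\widehat X\to X$. The preimage $\widehat S$ of $S$ is essential, has no closed components, and meets every boundary torus. It has the same sheets as $S$, so $w(\widehat S)=w(S)$.

Each filling slope covers some $\mu_i$ with degree $e\geq d$. It is therefore longer than $2\pi$, and its geometric intersection number with $\partial\widehat S$ is
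$$e\,n_i\,\Delta(\mu_i,\sigma_i)\geq d\geq 2J .$$
By Proposition 5.3, each component of $\Sigma(\widehat S,J)$ is $\pi_1$-injective in the branched cover. $\square$
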